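\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\deq}{\triangleq}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\unit}[1]{\langle#1\rangle}

\begin{document}
\title{Optimal Redundancy of Reconstruction with List-Decoding from Uniform-Tandem-Duplication Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider codes whose words can be recovered, up to a list of $L$ candidates, from a prescribed number of distinct reads, each affected by a fixed number of uniform tandem duplications. Yehezkeally and Schwartz found a trade-off between these parameters, on the scale of exponents, for codes specified by a minimum distance. We find the optimal trade-off over all codes. For every number of reads and every $L\geq\Lambda^{\log^* n}$, where $n$ is the length and $\Lambda$ is a constant, we determine the largest code size up to a factor $1+o(1)$, and hence the least redundancy up to an additive $o(1)$. For shorter lists the formula is correct up to a constant factor, and we show that its leading constant cannot be attained with any fixed list size.
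\end{abstract}

\section{Introduction}

Data stored in the DNA of a living organism is copied whenever a cell divides, and the copies mutate. One common mutation is tandem duplication, in which a segment is repeated next to itself. Codes against such errors were studied by Jain \emph{et al.}~\cite{JFSB}. When all duplicated segments have the same length, the noise is called \emph{uniform}, and correcting $t$ errors in a $q$-ary string of length $n$ costs $t\log_q n+O(1)$ redundant symbols~\cite{KT,LJW}.

There are two ways to pay less. The decoder may examine several distinct copies, as in Levenshtein's reconstruction problem~\cite{Lev01}, and it may return a list of candidates. The two are combined in the notion of \emph{uncertainty}, due to Yaakobi and Bruck~\cite{YB}. If any $m$ code-words have at most $N$ channel outputs in common, then $N+1$ distinct reads leave at most $L=m-1$ candidates. Yehezkeally and Schwartz applied these ideas to uniform tandem duplication in~\cite{YS20,YS21}, where they controlled the uncertainty through the minimum distance of the code.

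In this paper we prescribe only $t$, $m$ and $N$, and ask how large a code can be. The alphabet, the duplication length $k$ and the number of errors $t$ are fixed, while $m$ and $N$ may depend on $n$.

Section~\ref{sec:contrib} describes the result and compares it with earlier work, and Section~\ref{sec:prelim} sets up notation. In Section~\ref{sec:pack} we reduce the question to a packing problem and prove the converse. Section~\ref{sec:hash} develops two hash functions, from which Section~\ref{sec:codes} builds codes that meet the converse.

\section{Related works and main contribution}\label{sec:contrib}

The main result of~\cite{YS21} (Theorem~27 and Corollary~28 there) concerns codes of minimum distance $d$ inside a typical set of strings. It states that their largest uncertainty $N$ satisfies
\begin{equation}\label{eq:old}
\log_n N+\lceil\log_n m\rceil+d=t+\epsilon+o(1),\qquad \epsilon\in\{0,1\}.
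\end{equation}
An optimal code of distance $d$ has redundancy $(d-1)\log_q n+O(1)$, so \eqref{eq:old} trades redundancy against reads and list size in whole multiples of $\log_q n$.

Yu \emph{et al.}~\cite{YSXGS} later proved a trade-off of the same kind for bursts of substitutions. Pham \emph{et al.}~\cite{PCCV} found the number of reads needed for unique reconstruction, without coding, when duplications of length one are mixed with sticky deletions. Minimizing redundancy for a given number of reads was studied for single edits by Cai \emph{et al.}~\cite{CKNY}. For our channel, the sharpest bounds on code size that we know of are those of Kova\v{c}evi\'c and Tan~\cite[Th.~4]{KT}, for one read and $L=1$. With $\alpha\deq(q-1)/q$, they show that the largest code correcting $s$ duplications has size between $1-o(1)$ and $(1+o(1))\min_{0\leq i\leq s}q^{ki}i!(s-i)!$ times $q^n/(\alpha n)^s$. These bounds meet only for $s=1$.

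Our main contribution, Theorem~\ref{thm:main}, gives the asymptotic size of an optimal code for every $N$. Informally (see Corollary~\ref{cor:tradeoff}), suppose that the number of reads lies between $(\alpha n)^e/e!$ and $(\alpha n)^{e+1}/(e+1)!$, and put $s=t-1-e$. Then the least redundancy of any code is
\begin{equation}\label{eq:new}
s\log_q n-\log_q L+s\log_q\frac{q-1}{q^{k+1}}-\log_q s!+o(1),
\end{equation}
as long as this expression is nonnegative. We require only $L\geq\Lambda^{\log^* n}$, a bound that grows more slowly than every fixed iterate of the logarithm.

In \eqref{eq:new} there is no rounding, no $\epsilon$ and no restriction to a typical set, and the constant term is determined. The codes are also larger. For $L=\lfloor n^\gamma\rfloor$ with $0<\gamma<s$, they improve on the scheme of~\cite{YS21} by a factor $\Omega(n^{\gamma-\lfloor\gamma\rfloor})$. For $\Lambda^{\log^* n}\leq L=o(n^s)$, they exceed any union of $L$ codes correcting $s$ duplications by a factor of at least $q^{ks}-o(1)$.

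The parts of this result differ in difficulty. Up to $O(1)$, \eqref{eq:new} follows from sphere packing and a union of the Sidon-set codes of~\cite{Lev65,KT}. That union falls short of the optimal size by a factor $s!\,q^{ks}$. Random coding in the manner of Elias~\cite{Elias} recovers this factor when $L/\log n\to\infty$. It needs such long lists because each code-word takes part in polynomially many constraints. Most of our work goes into recovering the factor with far shorter lists.

We borrow several ideas. The check-sum \eqref{eq:G} is of the type used in~\cite{BC,GS}. Lemma~\ref{lem:evasive} is a variant of the subspace-evasive sets of Dvir and Lovett~\cite{DL}, proved with random polynomials in the spirit of Bukh~\cite{Bukh}. Passing overflow from level to level comes from multilevel hashing~\cite{BK}, and locating errors from the top of a tree downward comes from file synchronization~\cite{IMS}. Two related problems should also be mentioned. Cilleruelo, Ruzsa and Vinuesa~\cite{CRV} approach a counting bound for sums of two elements as the allowed multiplicity grows. Yang and Zhu~\cite{YZ} combine colorings of blocks to build families of $r$-sets with few members in each $(r+1)$-set.

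The leading constant remains open for lists shorter than $\Lambda^{\log^* n}$, including the classical case $L=1$, $s\geq2$. We prove that $L\to\infty$ is necessary for \eqref{eq:new}, but we do not know whether it is sufficient. Our constant $\Lambda$ is large, the construction makes random choices, and we do not address efficient encoding.

\section{Preliminaries}\label{sec:prelim}

Fix $q\geq2$ and $k,t\geq1$, and let $\Sigma=\Z_q$. Implied constants may depend on $q,k,t$. We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $[K]\deq\{1,\dots,K\}$. The number of times $\log_2$ must be applied to $n$ to reach a value at most $1$ is $\log^* n$. Vectors over $\N=\{0,1,\dots\}$ are ordered coordinatewise, and $\norm{v}$ is the sum of the entries of $v$. We put
\[
\alpha\deq\frac{q-1}{q},\qquad p\deq q^{-k},\qquad V_s\deq\frac{(p\alpha n)^s}{s!}.
\]

A \emph{tandem duplication} turns a string $xyz$ with $|y|=k$ into $xyyz$. Let $D^t(x)$ be the set of strings obtained from $x$ by exactly $t$ duplications.

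\begin{definition}
For $m\geq2$, the \emph{uncertainty} $N_t(m,C)$ of $C\subseteq\Sigma^n$ is the maximum of $|D^t(x_1)\cap\dots\cap D^t(x_m)|$ over distinct $x_1,\dots,x_m\in C$, or $0$ if $|C|<m$. We denote
\[
M_t(n,m,N)\deq\max\{|C|: C\subseteq\Sigma^n,\ N_t(m,C)\leq N\}.
\]
The \emph{list size} is $L\deq m-1$, and the \emph{optimal redundancy} is $n-\log_q M_t(n,m,N)$.
\end{definition}

We use the following description of the channel from~\cite{JFSB,YS20}; see also~\cite[Sec.~III]{YS21}. Write the sequence of differences $x(i+k)-x(i)$ of a string $x$ as $0^{h_1}a_10^{h_2}\cdots a_w0^{h_{w+1}}$, with all $a_i\neq0$. Set
\[
w(x)\deq w,\qquad \psi(x)\deq(\lfloor h_1/k\rfloor,\dots,\lfloor h_{w+1}/k\rfloor),\qquad r(x)\deq\norm{\psi(x)}.
\]
The strings of length at least $k$ are partitioned into \emph{cones}, each closed under duplication. On a cone, $w(x)$ is constant and $\psi$ is a bijection onto $\N^{w+1}$, under which duplications are exactly the additions of a unit vector. The strings of length $n$ in a cone, if there are any, correspond to a simplex
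\[
\Delta^w_r\deq\{x\in\N^{w+1}:\norm{x}=r\}.
\]
For $u\in\N^{w+1}$ let $A_r(u)\deq\{x\in\Delta^w_r:x\leq u\}$. The \emph{density} of $X\subseteq\Delta^w_r$ is $|X|/|\Delta^w_r|$.

Call a pair $(w,r)$ \emph{typical} if
\[
|w-\alpha(n-k)|<n^{3/4},\qquad \Bigl|r-\frac{\alpha(n-k)}{q^k-1}\Bigr|<2n^{3/4}.
\]

\begin{lemma}\label{lem:typ}
For large $n$, the pair $(w(x),r(x))$ is typical for all but a fraction $4\exp(-\sqrt n/2)$ of the strings $x\in\Sigma^n$.
\end{lemma}
\begin{IEEEproof}
For $k\geq2$ this is~\cite[Lem.~4]{YS21}. For $k=1$ we have $r(x)=n-1-w(x)$, and $w(x)$ is binomial for uniform $x$, so Hoeffding's inequality applies.
\end{IEEEproof}

In all estimates on $\Delta^w_r$ below, $n$ is large and $(w,r)$ is typical. The estimates are uniform in $w$, $r$ and $L$. Note that $w\sim\alpha n$ and that $\hat p\deq r/(w+r+1)$ tends to $p$.

\begin{lemma}\label{lem:geom}
Let $\xi\in\N^{w+1}$ have independent entries with $\Pr(\xi(i)=h)=(1-\hat p)\hat p^{\,h}$. Every $X\subseteq\Delta^w_r$ has density at most $O(n)\Pr(\xi\in X)$.
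\end{lemma}
\begin{IEEEproof}
Conditioned on $\norm{\xi}=r$, the vector $\xi$ is uniform on $\Delta^w_r$. Moreover,
\[
\Pr(\norm{\xi}=r)=(1-\hat p)\cdot\binom{w+r+1}{r}\hat p^{\,r}(1-\hat p)^{w+1}\geq\frac{1-\hat p}{w+r+2},
\]
because $r$ is a mode of the binomial distribution with parameters $w+r+1$ and $\hat p$.
\end{IEEEproof}

\section{Uncertainty and packings}\label{sec:pack}

We first show that a bound on the uncertainty is equivalent to a packing condition in each simplex.

\begin{definition}
A set $X\subseteq\Delta^w_r$ is an \emph{$(s,L)$-packing} if $|X\cap A_r(u)|\leq L$ for all $u\in\Delta^w_{r+s}$. The largest density of such a set is denoted $\delta_s(w,r,L)$. In particular, $\delta_0(w,r,L)=1$.

Let $\tau(w,N)$ be the largest $s\in\{0,\dots,t\}$ with $\binom{w+t-s}{w}>N$, or $0$ if there is none.
\end{definition}

\begin{lemma}\label{lem:reduce}
For all $n\geq k$, $m\geq2$ and $N\geq0$,
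\[
M_t(n,m,N)=\sum_{x\in\Sigma^n}\delta_{\tau(w(x),N)}\bigl(w(x),r(x),L\bigr).
\]
\end{lemma}
\begin{IEEEproof}
Strings in different cones have no common output, so each simplex may be optimized separately. Take distinct $x_1,\dots,x_m\in\Delta^w_r$, and let their coordinatewise maximum have norm $r+\sigma$, where necessarily $\sigma\geq1$. As in~\cite[Lem.~8]{YS21}, their common outputs are the vectors of $\Delta^w_{r+t}$ above this maximum. There are $\binom{w+t-\sigma}{w}$ of these if $\sigma\leq t$, and none otherwise.

This number exceeds $N$ exactly when $\sigma\leq\tau(w,N)$, that is, when some $u\in\Delta^w_{r+\tau(w,N)}$ lies above all the $x_i$. The permitted subsets of the simplex are therefore the $(\tau(w,N),L)$-packings. Summing their largest sizes gives the claim.
\end{IEEEproof}

From here until Theorem~\ref{thm:main}, fix $s\in[t]$. The next lemma slightly sharpens the sphere-packing bound, which is $(1+o(1))L/V_s$.

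\begin{lemma}\label{lem:upper}
For every $L\geq1$ we have $\delta_s(w,r,L)\leq(1+o(1))(L-1+p^s)/V_s$.
\end{lemma}
\begin{IEEEproof}
Take an $(s,L)$-packing and discard the vectors with fewer than $\hat p(w+1)-n^{3/4}$ nonzero entries. By Hoeffding's inequality and Lemma~\ref{lem:geom}, the discarded density is $o(n^{-s})$. Let $X$ be the remaining set, which we may assume nonempty. For $v\in\Delta^w_{r-s}$ let $a(v)\deq|\{x\in X:x\geq v\}|$. Lowering $s$ distinct nonzero entries of each $x\in X$ shows that
\[
S\deq\sum_v a(v)\geq(1-o(1))V_s|X|.
\]
If $v\leq x$ and $v\leq x'$, then $u=x+x'-v\in\Delta^w_{r+s}$ lies above both $x$ and $x'$, and $(x,x',u)$ determines $v$. Counting such triples with $x\neq x'$ by choosing $x$, then $u$, then $x'$, we get
\[
\sum_v a(v)(a(v)-1)\leq|X|\binom{w+s}{s}(L-1).
\]
By the Cauchy--Schwarz inequality, the left side is at least $S^2/|\Delta^w_{r-s}|-S$. Since $\binom{w+s}{s}\sim p^{-s}V_s$, division by $S$ gives
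\[
\frac{S}{|\Delta^w_{r-s}|}\leq1+(1+o(1))(L-1)p^{-s}.
\]
The claim follows from the lower bound on $S$ and from $|\Delta^w_{r-s}|\sim p^s|\Delta^w_r|$.
\end{IEEEproof}

Our lower bounds use the following check-sum. Let $F$ be a finite field, and let $\unit{a}\in\Z^F$ be the unit vector at $a\in F$. For $y\in\Z^F$ define
\begin{equation}\label{eq:G}
G(y)\deq\prod_{a\in F}(1+az)^{-y(a)}\in F[z]/(z^{s+1}).
\end{equation}
This is a unit with constant term $1$, and
\begin{equation}\label{eq:remove}
G\bigl(y-\unit{a_1}-\dots-\unit{a_h}\bigr)=G(y)\prod_{l=1}^h(1+a_lz).
\end{equation}
Hence, given $y$ and $h\leq s$, the left side of \eqref{eq:remove} determines $a_1,\dots,a_h$ up to order.

\begin{lemma}\label{lem:easy}
For every $L\geq1$ we have $\delta_s(w,r,L)\geq\min\{1,L/(2w+2)^s\}$.
\end{lemma}
\begin{IEEEproof}
Label the coordinates by distinct elements of a field $F$ with $|F|\leq2w+2$. Then $G$ takes at most $|F|^s$ values on $\Delta^w_r$, and by \eqref{eq:remove} it is injective on $A_r(u)$ for every $u\in\Delta^w_{r+s}$. Take the union of its $L$ largest fibers, or of all fibers if there are fewer.
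\end{IEEEproof}

\section{Two hash functions}\label{sec:hash}

The right side of \eqref{eq:remove} is affine in $a_1$ when $h=1$. We shall exploit this by splitting the coordinates into many blocks, so that most error patterns meet each block at most once, and adding up the check-sums of the blocks. The next lemma lets us do so with an ambiguity that does not depend on the number of blocks.

\begin{lemma}\label{lem:evasive}
Let $c_1\deq2^{s^2(s+1)}$, and let $F$ be a field of characteristic $2$ and size $Q>\max\{K,sc_1\}$. There are $\F_2$-linear maps $\mu_0,\dots,\mu_K\colon F^s\to F^s$ with the following property. Whenever $U_0,\dots,U_K$ are $F$-subspaces of $F^s$ with $\sum_i\dim U_i\leq s$, the map $(v_i)_i\mapsto\sum_i\mu_i(v_i)$ on $U_0\times\dots\times U_K$ has a kernel of size at most $c_1$.
\end{lemma}
\begin{IEEEproof}
Put $\lambda\deq s^2+s+1$, and let $\mathcal P$ be the set of the $Q^\lambda$ additive polynomials $\sum_{h=0}^{\lambda-1}\gamma_hz^{2^h}$ over $F$. Define the $j$th entry of $\mu_i(v)$ to be $\sum_{l=1}^sP_{j,i,l}(v(l))$, where the $P_{j,i,l}$ are independent and uniform in $\mathcal P$.

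By enlarging $U_0$, it suffices to treat tuples of total dimension exactly $s$. There are at most $((K+1)Q^s)^s\leq Q^{\lambda-1}$ of them; fix one. Among the $(K+1)s$ coordinates of $\prod_iU_i$ there are $s$, say $\zeta_1,\dots,\zeta_s$, that parametrize this space $F$-linearly. By additivity, the kernel is given by equations
\[
\sum_{l=1}^sR_{j,l}(\zeta_l)=0,\qquad j\in[s],
\]
with $R_{j,l}\in\mathcal P$. The polynomial originally attached to equation $j$ and coordinate $\zeta_l$ is a summand of $R_{j,l}$ and enters no other $R_{j',l'}$. Thus the $R_{j,l}$ are independent and uniform.

Let $Z_j$ be the zero set of the first $j$ equations over the algebraic closure of $F$. B\'ezout's inequality~\cite{Heintz} states that the common zero set of $j$ polynomials of degree at most $d$ has at most $d^j$ irreducible components. So each $Z_j$ has at most $2^{(\lambda-1)s}=c_1$ components.

Condition on the first $j-1$ equations, and let $Y$ be a component of $Z_{j-1}$ of positive dimension. Some $\zeta_l$ takes infinitely many values on $Y$. Given the other polynomials of equation $j$, at most one choice of $R_{j,l}$ makes that equation hold on all of $Y$, since the difference of two such choices would have infinitely many roots. Hence, except with probability $c_1Q^{-\lambda}$, equation $j$ lowers the dimension of every such $Y$.

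It follows that, except with probability $sc_1Q^{-\lambda}$, the set $Z_s$ is finite, and then $|Z_s|\leq c_1$. The total failure probability over all tuples is at most $sc_1/Q<1$.
\end{IEEEproof}

Identify $F^s$ with the elements of $F[z]/(z^{s+1})$ that have constant term $0$. With the maps of Lemma~\ref{lem:evasive}, define for $y_0,\dots,y_K\in\Z^F$
\[
h_F(y_0,\dots,y_K)\deq\sum_{i=0}^K\mu_i\bigl(G(y_i)-1\bigr)\in F^s.
\]

\begin{corollary}\label{cor:hash}
Fix $y_0,\dots,y_K\in\Z^F$ and indices $i_1,\dots,i_h\in\{0,\dots,K\}$, where $h\leq s$. The map
\[
(a_1,\dots,a_h)\mapsto h_F\Bigl(\bigl(y_i-\textstyle\sum_{l:\,i_l=i}\unit{a_l}\bigr)_{i=0}^K\Bigr)
\]
on $F^h$ is at most $s!\,c_1$-to-one. If the indices are distinct, it equals $h_F(y_0,\dots,y_K)$ plus the $\F_2$-linear map $\sum_l\mu_{i_l}(a_lzG(y_{i_l}))$.
\end{corollary}
\begin{IEEEproof}
Suppose index $i$ occurs $h_i$ times. By \eqref{eq:remove}, the change in $G(y_i)$ lies in $U_i=G(y_i)\operatorname{span}_F\{z,\dots,z^{h_i}\}$, which has dimension $h_i$. By Lemma~\ref{lem:evasive}, a value of the map is consistent with at most $c_1$ tuples of changes. Each such tuple determines the $a_l$ attached to every index up to order. The last statement is \eqref{eq:remove} with a single factor.
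\end{IEEEproof}

The second hash function describes errors in a sparse vector by a single field element.

\begin{lemma}\label{lem:sparse}
Let $|F|=Q\geq4$, let $I$ be a set with $|I|<Q^2$, and let $\theta\in\N$ satisfy $(\theta+1)^s\leq\sqrt Q$. There is a map $f\colon\N^I\to F$ such that, for every $v'\in\N^I$ with $\norm{v'}\leq\theta$, the map $f$ is at most $(4s+4)$-to-one on
\[
\mathcal B(v')\deq\{v\in\N^I:v\leq v',\ \norm{v'-v}\leq s\}.
\]
\end{lemma}
\begin{IEEEproof}
Choose the values of $f$ independently and uniformly. Each $\mathcal B(v')$ has at most $(\theta+1)^s\leq\sqrt Q$ members. The probability that $4s+5$ of them share a value is therefore at most $Q^{(4s+5)/2-(4s+4)}=Q^{-2s-3/2}$. A vector lies in at most $(|I|+1)^s\leq Q^{2s}$ of the sets, so each set meets at most $Q^{2s+1/2}$ others.

The local lemma~\cite{EL} states that finitely many events, each of probability at most $\varepsilon$ and mutually independent of all but at most $d$ of the others, can all be avoided if $d\geq1$ and $4\varepsilon d\leq1$. Here $4\varepsilon d\leq4/Q\leq1$.
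\end{IEEEproof}

\section{Codes with optimal redundancy}\label{sec:codes}

We now attain Lemma~\ref{lem:upper} for growing $L$. Corollary~\ref{cor:hash} will supply the factor $s!$. The factor $p^{-s}$ comes from the fact that only about $pw$ entries of a received vector are nonzero, and only these can carry an error. We therefore cut the coordinates into cells of size $b$, and provide for about $pb$ error positions in each. The cells must be small to keep the list short, so some of them will be overloaded. We pass their excess up a tree, where it is sparse enough for Lemma~\ref{lem:sparse}.

Set
\[
c\deq s!\,c_1(4s+4)^s,\qquad K_0\deq(2c)^{2\log^* n},\qquad b\deq K_0^3,\qquad \beta\deq\lceil(\hat p+1/K_0)b\rceil.
\]
Then $K_0\to\infty$ and $\beta\sim pb$. The remaining parameters are given by the next lemma, whose proof is deferred to the Appendix.

\begin{lemma}\label{lem:param}
There are integers $K\in[K_0,2K_0]$ and $J\leq2\log^* n$, powers of two $Q_1,\dots,Q_J$ with product $P$, and positive integers $\theta_1,\dots,\theta_J$ such that:
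\begin{enumerate}
\item $w+1\leq bKP\leq(1+1/K_0)(w+1)$;
\item $Q_j>\max\{K,sc_1\}$ and $(K\theta_j+s+1)^s\leq\sqrt{Q_j}$ for all $j$;
\item $Q_1\leq2^{K_0}$, $\exp(1-\theta_j/b)\leq1/Q_{j+1}$ for $j<J$, and $\exp(1-\theta_J/b)\leq n^{-2}$.
\end{enumerate}
\end{lemma}

Let $F_j$ be the field of size $Q_j$. Let $\mu_{j,0},\dots,\mu_{j,K}$ be the maps of Lemma~\ref{lem:evasive} for $F_j$. Let $f_j$ be the map of Lemma~\ref{lem:sparse} for $F_j$, with $I=[K]\times F_j$ and $\theta=K\theta_j+s$.

\begin{construction}\label{con:H}
Pad all vectors with zeros to length $bKP$. Partition the coordinates into \emph{cells} of size $b$, indexed by the tuples $(i;a_1,\dots,a_J)\in[K]\times F_1\times\dots\times F_J$.

For $0\leq j\leq J$, a \emph{node of level $j$} is a tuple $\nu=(i;a_{j+1},\dots,a_J)$. We call $i$ its \emph{block} and, for $l>j$, we call $a_l(\nu)\deq a_l$ its \emph{$l$th digit}. The nodes of level $0$ are the cells. For $j\geq1$, the \emph{children} of $\nu$ are the nodes $(i;a,a_{j+1},\dots,a_J)$ with $a\in F_j$.

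A vector $x\in\N^{w+1}$ gives every node a \emph{base} $B_x$ and an \emph{excess} $E_x$. For a cell, $B_x$ is the sum of the $\beta$ largest entries of $x$ in the cell, and $E_x$ is the sum of its other entries. For a node $\nu$ of level $j\geq1$, let $T_x(\nu)$ be the total excess of its children, and put
\[
B_x(\nu)\deq\min\{T_x(\nu),\theta_j\},\qquad E_x(\nu)\deq T_x(\nu)-B_x(\nu).
\]
A node is \emph{heavy} for $x$ if its excess is positive, and \emph{light} otherwise.

For $j\in[J]$, a \emph{group} of level $j$ is a tuple $g=(a_{j+1},\dots,a_J)$; it consists of the $K$ nodes $(i;g)$. Define $v_x(g)\in\N^{[K]\times F_j}$ to have entry $E_x(i;a,g)$ at $(i,a)$ if $(i;g)$ is light for $x$, and entry $0$ otherwise. Note that $\norm{v_x(g)}\leq K\theta_j$. Define vectors in $\Z^{F_j}$ by
\begin{align*}
y_{j,i}(x)&\deq\sum_{\nu\text{ a cell of block }i}B_x(\nu)\unit{a_j(\nu)},\qquad i\in[K],\\
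y_{j,0}(x)&\deq\sum_{\substack{\nu\text{ of level}\\1,\dots,j-1}}B_x(\nu)\unit{a_j(\nu)}
+\sum_{\substack{\nu\text{ of level }j-1,\\\text{parent heavy for }x}}E_x(\nu)\unit{a_j(\nu)}
-\sum_{g\text{ of level }j}\unit{f_j(v_x(g))}.
\end{align*}
Finally, let
\[
H(x)\deq\bigl(h_{F_j}(y_{j,0}(x),\dots,y_{j,K}(x))\bigr)_{j\in[J]}\in\cG\deq\prod_{j=1}^JF_j^s.
\]
\end{construction}

In a cell, $B_x$ is the largest sum of $\beta$ entries and $E_x$ is the smallest sum of $b-\beta$ entries. Both are therefore non-decreasing in $x$. By induction, so are $T_x$, $B_x$ and $E_x$ at every higher level. Also, for each $j\in[J]$,
\begin{equation}\label{eq:conserve}
\norm{x}=\sum_{\nu\text{ of level}<j}B_x(\nu)+\sum_{\nu\text{ of level }j}T_x(\nu).
\end{equation}

\begin{example}
Take $b=4$ and $\beta=2$. A cell with entries $(3,2,1,1)$ has base $5$ and excess $2$. Lowering either of its first two entries lowers the base, and lowering either of the last two lowers the excess. Thus only $\beta$ positions can account for a unit drop in the base, although the cell has more than $\beta$ nonzero entries.
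\end{example}

Call $x$ \emph{admissible} if all $K$ nodes of level $J$ are light for $x$.

\begin{lemma}\label{lem:admissible}
The admissible vectors have density $1-o(1)$ in $\Delta^w_r$.
\end{lemma}
\begin{IEEEproof}
Take $\xi$ as in Lemma~\ref{lem:geom}, and let $\omega_j$ be the maximum of $\E[\exp(E_\xi(\nu)/b)]-1$ over the nodes of level $j$.

A cell is heavy only if it has more than $\beta$ nonzero entries. By Hoeffding's inequality this has probability at most $\exp(-2b/K_0^2)=\exp(-2K_0)$. The excess of a cell is at most the sum $S$ of its entries, and
\[
\E[\exp(2S/b)]\leq\Bigl(\frac{1-\hat p}{1-\hat p\exp(2/b)}\Bigr)^b=O(1).
\]
The Cauchy--Schwarz inequality now gives $\omega_0=O(\exp(-K_0))$, so $\omega_0\leq2^{-K_0}\leq1/Q_1$.

Suppose $\omega_{j-1}\leq1/Q_j$, and let $\nu$ have level $j$. Its children have independent excesses, so $\E[\exp(T_\xi(\nu)/b)]\leq(1+1/Q_j)^{Q_j}\leq\exp(1)$. Both $\exp(E_\xi(\nu)/b)-1$ and the indicator that $\nu$ is heavy are at most $\exp((T_\xi(\nu)-\theta_j)/b)$. Hence $\omega_j$ and $\Pr(\nu\text{ is heavy})$ are at most $\exp(1-\theta_j/b)$.

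By part~3 of Lemma~\ref{lem:param} the induction continues to level $J$, where each node is heavy with probability at most $n^{-2}$. By Lemma~\ref{lem:geom}, the inadmissible vectors have density $O(K/n)=o(1)$.
\end{IEEEproof}

Next we count the vectors below a given $u\in\Delta^w_{r+s}$ that share a value of $H$. For $x\in A_r(u)$, place $B_u(\nu)-B_x(\nu)$ \emph{tokens} on each node $\nu$. By monotonicity and \eqref{eq:conserve}, there are at most $s$ tokens. A token inherits the level and digits of its node. Its \emph{type} is its block if it lies on a cell, and its level otherwise, so there are $K+J$ types. The multiset of token types is the \emph{pattern} of $x$. We list the tokens by type, breaking ties by a fixed order on the nodes.

\begin{lemma}\label{lem:count}
Fix $u\in\Delta^w_{r+s}$. At most $c^Jb^s$ admissible vectors $x\in A_r(u)$ have a given pattern and a given value of $H(x)$.
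\end{lemma}
\begin{IEEEproof}
For $0\leq j\leq J$, let the \emph{$j$-state} of $x$ consist of the values of $E_x$ on level $j$ and, for each token in the list, those of its digits whose index exceeds $j$. All the vectors being counted have the same $J$-state, because they are admissible. We claim that a $j$-state with $j\geq1$ extends to at most $c$ different $(j-1)$-states.

Fix a $j$-state. It tells us which nodes $\nu$ of level $j$ are heavy for $x$, and for these it gives $T_x(\nu)=\theta_j+E_x(\nu)$. For a group $g$ of level $j$, define $v'(g)$ to have entry $E_u(i;a,g)$ at $(i,a)$ if $(i;g)$ is light for $x$, and $0$ otherwise. This vector is known, and $v_x(g)\leq v'(g)$.

All digits of the tokens of level $j$ are known. So we know how many of them lie in $g$, and hence we know $\sum_iB_x(i;g)$. Subtracting $\theta_j$ for each heavy node of $g$ gives $\norm{v_x(g)}$. We can therefore tell whether $v_x(g)\neq v'(g)$, in which case we call $g$ \emph{active}.

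Consider the following unknown elements of $F_j$:
\begin{enumerate}
\item the $j$th digit of each token of level less than $j$;
\item for each node $\nu$ of level $j$ that is heavy for $x$, a list of $T_u(\nu)-T_x(\nu)$ elements, in which the $j$th digit of each child $\nu'$ appears $E_u(\nu')-E_x(\nu')$ times;
\item for each active group $g$, the element $f_j(v_x(g))$.
\end{enumerate}
We know which token, node or group each unknown belongs to. Every active group contains a node that is light for $x$ and has $T_u>T_x$. The number of unknowns is thus at most
\[
\sum_{\nu\text{ of level}<j}\bigl(B_u(\nu)-B_x(\nu)\bigr)+\sum_{\nu\text{ of level }j}\bigl(T_u(\nu)-T_x(\nu)\bigr),
\]
which equals $s$ by \eqref{eq:conserve}. The same identity shows that $\norm{v'(g)-v_x(g)}\leq s$, and so $\norm{v'(g)}\leq K\theta_j+s$.

For $i\in[K]$, the vector $y_{j,i}(x)$ is obtained from $y_{j,i}(u)$ by subtracting $\unit{a}$ for the $j$th digit $a$ of each token on a cell of block $i$. The vector $y_{j,0}(x)$ is obtained by subtracting $\unit{a}$, for each remaining unknown $a$, from the known vector
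\[
\sum_{\substack{\nu\text{ of level}\\1,\dots,j-1}}B_u(\nu)\unit{a_j(\nu)}
+\sum_{\substack{\nu\text{ of level }j-1,\\\text{parent heavy for }x}}E_u(\nu)\unit{a_j(\nu)}
-\sum_{g\text{ not active}}\unit{f_j(v'(g))}.
\]
By Corollary~\ref{cor:hash}, the $j$th component of $H(x)$ leaves at most $s!\,c_1$ choices for the unknowns. For each choice, Lemma~\ref{lem:sparse} leaves at most $4s+4$ choices of $v_x(g)$ in each of the at most $s$ active groups.

These choices determine the $j$th digits of the tokens. They also determine $E_x$ on level $j-1$: the lists in item~2 give it under heavy parents, and the vectors $v_x(g)$ give it under light parents. This proves the claim.

There are consequently at most $c^J$ possible $0$-states. Together with the pattern, a $0$-state gives $E_x$ and $B_x$ on every cell, and so the number of units removed from each cell of $u$. There are $s$ units in all, with at most $b$ positions for each.
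\end{IEEEproof}

Lemma~\ref{lem:count} is wasteful, but we need it only for a small fraction of the patterns. For the others, $H$ is an affine function of the digits of the tokens, and shortening it slightly makes all its fibers equal in size.

\begin{lemma}\label{lem:lower}
If $L\geq K_0^{4s+4}$, then $\delta_s(w,r,L)\geq(1-o(1))\min\{1,L/V_s\}$.
\end{lemma}
\begin{IEEEproof}
For $x\in\N^{w+1}$ and an $s$-subset $S\subseteq[K]$, define an $\F_2$-linear map $\Phi_{x,S}\colon\cG\to\cG$ by
\[
\Phi_{x,S}\bigl((a_{j,i})_{j\in[J],\,i\in S}\bigr)\deq\Bigl(\sum_{i\in S}\mu_{j,i}\bigl(a_{j,i}\,z\,G(y_{j,i}(x))\bigr)\Bigr)_{j\in[J]}.
\]
It depends only on the entries of $x$ in the blocks of $S$. By Corollary~\ref{cor:hash}, its kernel has size at most $c^J\leq K$.

Let $\kappa\deq\lceil3\log_2K\rceil$, and let $\Gamma$ be an $\F_2$-space of size $|\cG|/2^\kappa=P^s/2^\kappa$. Choose a linear map $\pi\colon\cG\to\Gamma$ uniformly at random. Call $S$ \emph{bad} for $x$ if $\pi\Phi_{x,S}$ is not onto. A given nonzero functional on $\Gamma$ annihilates the image of $\pi\Phi_{x,S}$ with probability $1/|\operatorname{Im}\Phi_{x,S}|\leq K/|\cG|$. So $S$ is bad with probability at most $K/2^\kappa\leq K^{-2}$.

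By Markov's inequality, a given $x$ has more than $K^{s-1}$ bad sets with probability at most $1/K$. Fix $\pi$ so that such vectors have density at most $1/K$ in $\Delta^w_r$. Let $X_0$ consist of the admissible vectors of $\Delta^w_r$ with at most $K^{s-1}$ bad sets. By Lemma~\ref{lem:admissible}, it has density $1-o(1)$.

Fix $u\in\Delta^w_{r+s}$ and $\gamma\in\Gamma$. We bound the number of $x\in X_0\cap A_r(u)$ with $\pi H(x)=\gamma$, and may assume that there is one, say $x_0$. Call a pattern \emph{good} if it consists of $s$ distinct blocks, forming a set $S$ that is not bad for $u$.

Suppose $x$ has a good pattern $S$. Then all $s$ removed units lower the bases of cells, so $E_x=E_u$ on every cell, and $y_{j,0}(x)=y_{j,0}(u)$ for all $j$. By Corollary~\ref{cor:hash},
\[
H(x)=H(u)+\Phi_{u,S}(a),
\]
where $a$ lists the digits of the $s$ cells that carry tokens. Since $\pi\Phi_{u,S}$ is onto, the condition $\pi H(x)=\gamma$ leaves $2^\kappa$ possibilities for $a$. In each of these cells one unit was removed and the base dropped. The position of that unit must belong to every set of $\beta$ positions of the cell on which $u$ has maximal sum, so there are at most $\beta$ choices for it. Good patterns therefore contribute at most $\binom Ks2^\kappa\beta^s$ vectors.

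We now count the other patterns. A set that is bad for $u$ is either bad for $x_0$, or contains one of the at most $s$ blocks in which $u$ and $x_0$ differ. There are at most $(s+1)K^{s-1}$ such sets. The number of patterns that do not consist of $s$ distinct blocks is at most $\binom{K+J+s}{s}-\binom Ks=O(JK^{s-1})$.

For large $n$, not all $\binom Ks$ sets are bad for $x_0$, so $\pi$ is onto and $\gamma$ has $2^\kappa$ preimages. By Lemma~\ref{lem:count}, each pattern contributes at most $2^\kappa c^Jb^s$ vectors. The total is thus at most an integer $L_0$, independent of $u$ and $\gamma$, with
\[
L_0=2^\kappa\Bigl(\binom Ks\beta^s+O\bigl(Jc^JK^{s-1}b^s\bigr)\Bigr)\sim2^\kappa\frac{(pbK)^s}{s!}.
\]
Here we used $\beta\sim pb$ and $Jc^J=o(K_0)$. By part~1 of Lemma~\ref{lem:param},
\[
L_0|\Gamma|\sim\frac{(pbKP)^s}{s!}\sim V_s,\qquad L_0=O(K_0^{4s+3})=o(L).
\]
The union of the $\min\{|\Gamma|,\lfloor L/L_0\rfloor\}$ largest fibers of $\pi H$ on $X_0$ is an $(s,L)$-packing. Its density is at least $(1-o(1))\min\{1,L/(L_0|\Gamma|)\}$, as required.
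\end{IEEEproof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Fix $q\geq2$ and $k,t\geq1$, and let $W$ be binomial with parameters $n-k$ and $(q-1)/q$. There is a constant $\Lambda$, depending only on $t$, such that for all sequences $N=N_n\geq0$ and $m=m_n$ with $L=m-1\geq\Lambda^{\log^* n}$,
\[
M_t(n,m,N)\sim q^n\sum_{s=0}^t\Pr\bigl(\tau(W,N)=s\bigr)\,
\min\Bigl\{1,\ L\,s!\Bigl(\frac{q^{k+1}}{(q-1)n}\Bigr)^s\Bigr\}.
\]
For arbitrary sequences $m_n\geq2$, the ratio of the two sides is $\Theta(1)$.
\end{theorem}
\begin{IEEEproof}
Let $\Lambda$ be the maximum of $(2c)^{8s+8}$ over $s\in[t]$, recalling that $c$ depends only on $s$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower},
\[
\delta_s(w,r,L)\sim\min\{1,L/V_s\}
\]
uniformly over typical pairs and $s\in[t]$. For $s=0$ both sides equal $1$.

Substitute this in Lemma~\ref{lem:reduce}, noting that $w(x)$ is distributed as $W$ for uniform $x\in\Sigma^n$. By Lemma~\ref{lem:typ}, strings with an atypical pair contribute $O(q^n\exp(-\sqrt n/2))$ to either side. This is negligible, since the right side is $\Omega(q^nn^{-t})$. The last statement follows in the same way, with Lemma~\ref{lem:easy} in place of Lemma~\ref{lem:lower}.
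\end{IEEEproof}

Unless $N$ is close to one of finitely many thresholds, only one term of the sum matters. For an integer $e\geq0$, say that $N=N_n$ has \emph{order $e$} if, for some fixed $\eta>0$ and all large $n$,
\[
(1+\eta)\frac{(\alpha n)^e}{e!}\leq N+1\leq(1-\eta)\frac{(\alpha n)^{e+1}}{(e+1)!}.
\]
The case $N=0$, which is list-decoding from a single read, is given order $-1$.

\begin{corollary}\label{cor:tradeoff}
Let $N$ have order $e\leq t-2$, and put $s=t-1-e$. If $L\geq\Lambda^{\log^* n}$, the optimal redundancy is
\[
\max\Bigl\{0,\ s\log_qn-\log_qL+s\log_q\frac{q-1}{q^{k+1}}-\log_qs!\Bigr\}+o(1).
\]
For arbitrary $L\geq1$ the same holds with $O(1)$ in place of $o(1)$. For fixed $L$, the optimal redundancy exceeds this maximum by at least $\log_q\frac{L}{L-1+q^{-ks}}-o(1)$, so the first formula fails.
\end{corollary}
\begin{IEEEproof}
If $e\geq0$, then for large $n$ every typical pair has $\binom{w+e}{w}\leq N<\binom{w+e+1}{w}$, and so $\tau(w,N)=s$. If $e=-1$, then $\tau(w,0)=t=s$. The first two statements now follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:typ}. The third follows from Lemmas~\ref{lem:typ}, \ref{lem:reduce} and~\ref{lem:upper}.
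\end{IEEEproof}

\begin{example}
Take $q=4$, $k=2$, $t=3$ and two reads, so that $N=1$ and $s=2$. Let $\Lambda^{\log^* n}\leq L=o(n)$. By Corollary~\ref{cor:tradeoff}, an optimal code of distance $2$ is too large to meet these requirements, so the scheme of~\cite{YS21} needs distance $3$. By~\cite[Th.~4]{KT}, it then has at most $(1+o(1))\frac{32}{9}\cdot4^n/n^2$ code-words. In contrast,
\[
M_3(n,L+1,1)\sim\frac{8192}{9}\cdot\frac{L\,4^n}{n^2},
\]
which is asymptotically at least $256L$ times as many.
\end{example}

\appendix[Proof of Lemma~\ref{lem:param}]

Let $P$ be the largest power of two not exceeding $(w+1)/(bK_0)$, and let $K\deq\lceil(w+1)/(bP)\rceil$. Then $K_0\leq K\leq2K_0$ and $w+1\leq bKP\leq w+1+bP$, which gives part~1. Since $K_0=o(\log n)$, we have $P=n^{1-o(1)}$ and $K_0<\log_2P\leq\log_2n$.

Put $\varphi(y)\deq\lceil40s\log_2y\rceil$. For large $n$, every $y>K_0$ satisfies
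\[
1<\varphi(y)\leq y/2,\qquad \varphi(\varphi(y))\leq\log_2y.
\]
Starting from $\log_2P$, apply $\varphi$ repeatedly until the value is at most $K_0$. Name the resulting terms $\lambda_J>\dots>\lambda_1$, so that $\lambda_J=\log_2P$ and $\lambda_1\leq K_0<\lambda_2$. Two steps reduce a term to at most its logarithm, and all terms exceed $1$. Hence $J\leq2\log^* n$.

With $\lambda_0\deq0$, define
\[
Q_j\deq2^{\lambda_j-\lambda_{j-1}},\qquad \theta_j\deq\bigl\lfloor Q_j^{1/(4s)}\bigr\rfloor.
\]
The product of the $Q_j$ is $P$. Also $Q_1\leq2^{K_0}$, and $Q_j\geq2^{\lambda_j/2}$ for all $j$.

For $j<J$ it follows that $Q_j\geq\lambda_{j+1}^{20s}$, and so $\theta_j\geq\lambda_{j+1}^5>K_0^5$. Therefore
\[
\theta_j/b-1\geq\lambda_{j+1}^2-1\geq\lambda_{j+1}\geq\ln Q_{j+1}.
\]
For $j=J$ we have $Q_J\geq\sqrt P$, so $\theta_J/b=n^{\Omega(1)}$. This proves part~3.

Finally, $Q_j\geq\theta_j\geq K_0^5$ for all $j$. For large $n$ this gives $Q_j>\max\{K,sc_1\}$ and $K\theta_j+s+1\leq\theta_j^2\leq Q_j^{1/(2s)}$, which is part~2. \hfill$\blacksquare$

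\end{document}
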